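\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{STEP #1:}}}

\begin{document}

\title[A Short Proof of the Fourth Moment Formula]{A Short Proof of the Fourth Moment Formula for Dirichlet $L$-functions in $\mathbb{F}_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrade and Yiasemides found the asymptotic size of the fourth moment of $L(\frac12,\chi)$, where $\chi$ runs over the primitive characters of an arbitrary modulus $R\in\mathbb{F}_q[T]$. We give a short proof of their theorem, starting from orthogonality and the functional equation. It needs no Selberg sieve, no Brun--Titchmarsh theorem and no contour integration. With $n=\deg R$, it also reduces the relative error from $O\big(\sqrt{\omega(R)/n}\big)$ to $O\big((\log 2n)^9/n\big)$, uniformly in $q$ and $R$.
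\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Power means of central values are among the basic statistics of a family of $L$-functions. For the primitive Dirichlet characters of one large modulus the second moment is fairly easy, whereas the fourth leads to correlations of the divisor function. We show that over $\mathbb{F}_q[T]$ a very crude upper bound for these correlations is enough.

For an integer modulus $k$, Heath-Brown \cite{HB} obtained
\[
\sumstar_{\chi \bmod k}\big|L(\tfrac12,\chi)\big|^4
=\frac{\phi^*(k)}{2\pi^2}\prod_{p\mid k}\frac{(1-p^{-1})^3}{1+p^{-1}}(\log k)^4
+O\big(2^{\omega(k)}k(\log k)^3\big).
\]
The star restricts the sum to the $\phi^*(k)$ primitive characters, and $\omega$ counts distinct prime factors. Soundararajan \cite{So} replaced the error by one that is negligible however many prime factors $k$ has. Power savings were later obtained, using spectral theory, by Young \cite{Yo} for prime $k$ and by Wu \cite{Wu} in general.

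The first result of this kind in $\mathbb{F}_q[T]$ is Tamam's formula \cite{Ta}
\[
\frac1{\phi(R)}\sumstar_{\chi \bmod R}\big|L(\tfrac12,\chi)\big|^4=\frac{1-q^{-1}}{12}\,n^4+O(n^3)
\]
for prime $R$ of degree $n$; an error in one part of its proof is addressed in \cite{AY2}. Andrade and Yiasemides \cite[Theorem 2.5]{AY} treated every monic $R$ of degree $n$, showing that
\begin{equation}\label{eq:AY}
\sumstar_{\chi \bmod R}\big|L(\tfrac12,\chi)\big|^4
=\frac{1-q^{-1}}{12}\,\phi^*(R)\prod_{P\mid R}\frac{(1-|P|^{-1})^3}{1+|P|^{-1}}\;n^4
\bigg(1+O\Big(\sqrt{\tfrac{\omega(R)}{n}}\Big)\bigg).
\end{equation}
They follow Soundararajan's method, in which the bound for the off-diagonal terms is smaller than the main term by only about a factor of $n$. The divisor sums must therefore be estimated sharply. For this they use the Selberg sieve and estimates for smooth polynomials to prove an analogue of Shiu's Brun--Titchmarsh theorem \cite{Sh}, and they deduce two bounds for shifted convolutions. They also need a contour integral for the diagonal, and the extremal orders of $\omega$ and $\phi$. (Their second moment formula has a direct, independent proof, and we do not discuss it.)

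Our proof of \eqref{eq:AY} replaces all of this with three observations.

\begin{enumerate}
\item We write $|L(\frac12,\chi)|^2$ as a sum over \emph{reduced} fractions $A/B$. For example, if $R$ is prime and $\chi$ is odd, then Proposition \ref{prop:formula} below says that
\[
\big|L(\tfrac12,\chi)\big|^2=\sum_{\substack{A,B \text{ monic},\ (A,B)=1\\ \deg AB<n}}(n-\deg AB)\frac{\chi(A)\conj\chi(B)}{|AB|^{1/2}}.
\]
Once $\deg A$ and $\deg B$ are fixed, these fractions are distinct modulo $R$. So orthogonality alone lets us discard the terms with $\deg AB>n-K$, where $K\asymp(\log n)^2$. No divisor sum appears in this step.

\item In what remains, the off-diagonal terms carry a factor $q^{-K}$, and we can afford to lose any fixed power of $n$ in bounding them. An elementary pointwise inequality for the divisor function suffices.

\item As we are averaging a square, we may truncate the M\"obius inversion that detects primitive characters. The factor $2^{\omega(R)}$ then never arises, and one value of $K$ serves for all $R$ of degree $n$.
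\end{enumerate}

Several ingredients are borrowed. The division of $|L(\frac12,\chi)|^2$ into a main part, averaged over primitive characters, and a tail, averaged over all characters, is Soundararajan's \cite{So}. The functional equation is used to shorten the sum as in \cite{Ta,AY}. Greatest common divisors are also extracted in \cite{So,AY}, but only from the diagonal terms, after squaring. The divisor inequality is the polynomial form of one due to van der Corput \cite{vdC} and Landreau \cite{La}, and the truncated inversion is Brun's pure sieve, that is, the Bonferroni inequalities (see \cite{FI}). Each of these last two takes a few lines, and we include the proofs.

The resulting error term is of smaller order than that in \eqref{eq:AY} for every $R$, though its implied constant is large. For prime $R$ it is weaker than Tamam's by a power of $\log n$.

\section{Statement of Results}

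Let $q$ be a prime power and $\mathcal{A}:=\mathbb{F}_q[T]$. We write $\M$ for the monic polynomials, $\M_j$ for those of degree $j$, and $|A|:=q^{\deg A}$. Divisors, and polynomials that index sums, are always monic, and $P$ is always prime. The functions $\mu$, $\phi$, $d$ and $\omega$ are the M\"obius function, the totient, the number of divisors and the number of distinct prime factors. The coefficient of $u^k$ in a power series $H$ is $[u^k]H(u)$. All implied constants are absolute.

\begin{definition}[Characters and Conductors]
A \emph{Dirichlet character} $\chi$ of modulus $R\in\M$ is a character of $(\mathcal{A}/R\mathcal{A})^*$, extended by zero and viewed as a function on $\mathcal{A}$. It is \emph{even} if it is trivial on $\mathbb{F}_q^*$, and \emph{odd} if not. Its \emph{conductor} is the divisor $\cond(\chi)$ of $R$ such that, for $F\mid R$, the character factors through $(\mathcal{A}/F\mathcal{A})^*$ exactly when $\cond(\chi)\mid F$. It is \emph{primitive} if $\cond(\chi)=R$.
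\end{definition}

\begin{definition}[$L$-functions]
The function $L(s,\chi)$ is the analytic continuation of $\sum_{A\in\M}\chi(A)|A|^{-s}$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $R\in\M$ of degree $n\geq1$,
\[
\sumstar_{\chi \bmod R}\big|L(\tfrac12,\chi)\big|^4
=\frac{1-q^{-1}}{12}\,\phi^*(R)\prod_{P\mid R}\frac{(1-|P|^{-1})^3}{1+|P|^{-1}}\;n^4
+O\big(\phi^*(R)\,n^3(\log 2n)^5\big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The error in Theorem \ref{thm:main} is $O\big((\log 2n)^9/n\big)$ times the main term. In particular, \eqref{eq:AY} holds.
\end{corollary}

There is nothing to prove if $\phi^*(R)=0$. From now on we fix $R$ of degree $n\geq1$ with $\phi^*(R)>0$, and we set
\[
\ell:=\lceil\log_2(n+1)\rceil,\qquad
\rho:=\prod_{P\mid R}\big(1-|P|^{-1}\big),\qquad
\kappa:=(1-q^{-1})\prod_{P\mid R}\frac{1-|P|^{-1}}{1+|P|^{-1}}.
\]
For a function $S$ of the characters modulo $R$, we put
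\[
\|S\|^2:=\frac1{\phi^*(R)}\sumstar_{\chi\bmod R}|S(\chi)|^2 .
\]
In this notation, Theorem \ref{thm:main} reads
\begin{equation}\label{eq:goal}
\big\|\,|L(\tfrac12,\cdot)|^2\big\|^2=\tfrac1{12}\rho^2\kappa\,n^4+O(n^3\ell^5).
\end{equation}

\section{Function Field Background}

For $F\mid R$, the characters modulo $R$ with $\cond(\chi)\mid F$ correspond to the characters of $(\mathcal{A}/F\mathcal{A})^*$. Orthogonality on that group gives
\begin{equation}\label{eq:orth}
\sum_{\substack{\chi\bmod R\\ \cond(\chi)\mid F}}\chi(M)\conj\chi(N)=
\begin{cases}
\phi(F)&\text{if $(MN,R)=1$ and $M\equiv N \bmod F$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Taking $M=N=1$ and inverting, we get
\begin{equation}\label{eq:phistar}
\phi^*(R)=\sum_{E\mid R}\mu(E)\phi(R/E)
=|R|\prod_{\substack{P\mid R\\ P^2\nmid R}}\Big(1-\frac2{|P|}\Big)\prod_{P^2\mid R}\Big(1-\frac1{|P|}\Big)^2 .
\end{equation}
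Since $\#\M_j=q^j$, unique factorisation gives
\begin{equation}\label{eq:zeta}
\prod_P\Big(1-\frac{u^{\deg P}}{|P|}\Big)^{-1}=\sum_{A\in\M}\frac{u^{\deg A}}{|A|}=\frac1{1-u}.
\end{equation}
There are at most $q^k/k$ primes of degree $k$, as they all divide $T^{q^k}-T$.

We use the variable $u=q^{1/2-s}$, in which $L(s,\chi)$ becomes
\[
\mathcal{L}(u,\chi):=\sum_{A\in\M}\frac{\chi(A)}{|A|^{1/2}}\,u^{\deg A}.
\]
The following classical result is the only one we quote; see \cite[Chapter 4 and Theorem 9.24A]{Ro}.

\begin{proposition}[Functional Equation]\label{prop:FE}
Let $\chi$ be primitive modulo $R$. Put $\delta=1$ if $\chi$ is even and $\delta=0$ if $\chi$ is odd. Then
\[
\Lambda(u,\chi):=(1-q^{-1/2}u)^{-\delta}\mathcal{L}(u,\chi)
\]
is a polynomial of degree $m:=n-1-\delta$, and $\Lambda(u,\chi)=\epsilon(\chi)u^m\Lambda(1/u,\conj\chi)$ with $|\epsilon(\chi)|=1$.
\end{proposition}

For $j\geq0$ and any character $\chi$ modulo $R$, define the sum over reduced fractions
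\[
Y_j(\chi):=q^{-j/2}\sum_{\substack{(A,B)=1\\ \deg AB=j}}\chi(A)\conj\chi(B).
\]
For $\delta\in\{0,1\}$ and $k\geq0$, define the weights
\[
w_\delta(k):=[u^k]\frac{H_\delta(u)}{(1-u)^2},\qquad
H_\delta(u):=\bigg(\frac{(1-q^{-1/2})^2\,u}{(1-q^{-1/2}u)^2}\bigg)^{\delta}
\prod_{P\mid R}\Big(1-\frac{u^{2\deg P}}{|P|}\Big).
\]

\begin{proposition}\label{prop:formula}
With $\chi$ and $\delta$ as in Proposition \ref{prop:FE},
\[
\big|L(\tfrac12,\chi)\big|^2=\sum_{j=0}^{n-1}w_\delta(n-1-j)\,Y_j(\chi).
\]
\end{proposition}

\begin{proof}
The polynomial $Q(u):=\Lambda(u,\chi)\Lambda(u,\conj\chi)$ satisfies $Q(u)=u^{2m}Q(1/u)$. Its coefficients $Q_j$ are thus symmetric about $j=m$, and
\[
\frac{|L(\frac12,\chi)|^2}{(1-q^{-1/2})^{2\delta}}=Q(1)=Q_m+2\sum_{j<m}Q_j=[u^{n-1}]\;u^\delta\,\frac{1+u}{1-u}\,Q(u).
\]
Multiply out $\mathcal{L}(u,\chi)\mathcal{L}(u,\conj\chi)$ and extract the greatest common divisor $G$ of the two variables. By \eqref{eq:zeta},
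\begin{align*}
\mathcal{L}(u,\chi)\mathcal{L}(u,\conj\chi)
&=\sum_{(G,R)=1}\frac{u^{2\deg G}}{|G|}\sum_{j\geq0}Y_j(\chi)u^j\\
&=\frac1{1-u^2}\prod_{P\mid R}\Big(1-\frac{u^{2\deg P}}{|P|}\Big)\sum_{j\geq0}Y_j(\chi)u^j.
\end{align*}
Hence $|L(\frac12,\chi)|^2=[u^{n-1}]\,H_\delta(u)(1-u)^{-2}\sum_jY_j(\chi)u^j$.
\end{proof}

\section{Multiplicative Functions on $\mathbb{F}_q[T]$}

Only rough information on the prime factors of $R$ is needed.

\begin{lemma}\label{lem:primes}
We have
\[
\sum_{P\mid R}\frac{\deg P}{|P|}\ll\ell,\qquad \rho\gg\ell^{-1},\qquad \phi^*(R)\gg|R|\,\ell^{-2}.
\]
\end{lemma}

\begin{proof}
The prime factors of $R$ of degree greater than $\ell$ have norm greater than $n$ and total degree at most $n$. Counting the other primes by degree, we get
\[
\sum_{P\mid R}\frac{\deg P}{|P|}\leq\ell+1,\qquad \sum_{P\mid R}\frac1{|P|}\leq\log\ell+2.
\]
Each factor of $\rho$ is $\exp\big(-|P|^{-1}+O(|P|^{-2})\big)$. Each factor in the products in \eqref{eq:phistar}, being non-zero, is $\exp\big(-2|P|^{-1}+O(|P|^{-2})\big)$. As $\sum_P|P|^{-2}\leq1$, the lemma follows.
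\end{proof}

The diagonal terms will involve
\[
\nu(k):=q^{-k}\sum_{\substack{N\in\M_k\\ (N,R)=1}}2^{\omega(N)}.
\]
One argument shows that both $w_\delta$ and $\nu$ are nearly linear.

\begin{lemma}\label{lem:linear}
For all $k\geq0$,
\[
w_\delta(k)=\rho\,(k+1)+O(\ell^2)\qquad\text{and}\qquad \nu(k)=\kappa\,(k+1)+O(\ell^3).
\]
\end{lemma}

\begin{proof}
Suppose that $H=\sum h_iu^i$ has a majorant $\widetilde H=\sum\tilde h_iu^i$, meaning that $|h_i|\leq\tilde h_i$, with radius of convergence greater than $1$. Since $\max(k+1-i,0)$ differs from $k+1$ by at most $i$,
\begin{equation}\label{eq:coeff}
[u^k]\frac{H(u)}{(1-u)^2}=\sum_{i\geq0}h_i\max(k+1-i,0)=(k+1)H(1)+O\big(\widetilde H'(1)\big).
\end{equation}

For $w_\delta$ take $H=H_\delta$, so that $H(1)=\rho$. Changing the minus signs to plus signs in the product over $P\mid R$ gives a majorant with $\widetilde H(1)\leq\rho^{-1}\ll\ell$.

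For $\nu$ write $x_P:=u^{\deg P}/|P|$. By \eqref{eq:zeta} at $u$ and at $u^2/q$,
\[
\sum_{k\geq0}\nu(k)u^k=\prod_{P\nmid R}\frac{1-x_P^2}{(1-x_P)^2}=\frac{H(u)}{(1-u)^2},
\qquad H(u):=\Big(1-\frac{u^2}q\Big)\prod_{P\mid R}\frac{1-x_P}{1+x_P}.
\]
Here $H(1)=\kappa$, and $\widetilde H:=(1+u^2/q)\prod_{P\mid R}\frac{1+x_P}{1-x_P}$ is a majorant with $\widetilde H(1)\leq2\rho^{-2}\ll\ell^2$.

In both cases logarithmic differentiation gives
\[
\frac{\widetilde H'(1)}{\widetilde H(1)}\ll1+\sum_{P\mid R}\frac{\deg P}{|P|}\ll\ell,
\]
and \eqref{eq:coeff} completes the proof.
\end{proof}

\section{A Crude Bound for the Divisor Function in $\mathbb{F}_q[T]$}

The next lemma is the inequality of van der Corput and Landreau \cite{vdC,La}, with no attention paid to the exponent. It takes the place of Shiu's theorem.

\begin{lemma}\label{lem:landreau}
Every $N\in\M$ with $\deg N\leq2n$ has a divisor $E$ such that $\deg E\leq n/10$ and $d(N)\leq(2d(E))^{40}$.
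\end{lemma}

\begin{proof}
Write $N=N_1\cdots N_t$, where each $N_i$ is prime or has degree at most $n/10$, and $t$ is as small as possible. Any two factors have total degree greater than $n/10$, since otherwise we could merge them. Hence $t<40$. Among the divisors of $N$ of degree at most $n/10$, choose $E$ with $d(E)$ largest. Then $d(N_i)\leq2d(E)$ for each $i$, and $d(N)\leq d(N_1)\cdots d(N_t)$.
\end{proof}

\begin{proposition}\label{prop:off}
There is an absolute constant $\gamma$ such that, for $F\mid R$ and $4n/5\leq z\leq n$,
\[
\sum_{\substack{\deg MN\leq2z,\ (MN,F)=1\\ M\equiv N\bmod F,\ M\neq N}}\frac{d(M)d(N)}{|MN|^{1/2}}\ll\frac{n^\gamma q^z}{|F|}.
\]
\end{proposition}

\begin{proof}
There are $O(n^2)$ choices for $x:=\deg M$ and $y:=\deg N$, so we may fix them, and by symmetry we may take $x\leq y$. Put $f:=\deg F$. As $N-M$ is a non-zero multiple of $F$, we may assume that $y\geq f$.

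Let $\mathcal{V}$ be the set of all $(M,N)\in\M_x\times\M_y$ with $M\equiv N\bmod F$. These are the pairs $(M,M+JF)$, where $M$ runs over $\M_x$, while $J$ runs independently over $\M_{y-f}$ if $x<y$, and over all polynomials of degree less than $y-f$, including $0$, if $x=y$. So $\#\mathcal{V}=q^{x+y-f}$.

Let $E$ be coprime to $F$, with $\deg E\leq n/10$. At most $\#\mathcal{V}/|E|$ pairs have $E\mid M$. If $\deg E\leq\max(x,y-f)$, then $M$ or $JF$ is equidistributed modulo $E$, so exactly $\#\mathcal{V}/|E|$ pairs have $E\mid N$. If not, then $\#\mathcal{V}\leq|E|^2\leq q^{3n/10}/|E|$. In either case,
\[
\#\{(M,N)\in\mathcal{V}: E\mid M\text{ or }E\mid N\}\ll\frac{q^{x+y-f}+q^{3n/10}}{|E|}.
\]

For each pair in our sum, apply Lemma \ref{lem:landreau} to whichever of $M$ and $N$ has more divisors. This gives such an $E$, dividing $M$ or $N$, with $d(M)d(N)\ll d(E)^{80}$. The terms of degrees $x$ and $y$ therefore contribute
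\[
\ll\frac{q^{x+y-f}+q^{3n/10}}{q^{(x+y)/2}}\sum_{\deg E\leq n/10}\frac{d(E)^{80}}{|E|}.
\]
Since $f\leq x+y\leq2z$, the first factor is at most $q^{z-f}+q^{3n/10-f/2}$. This is at most $2q^{z-f}$, because $3n/10+f/2\leq4n/5\leq z$. The sum over $E$ is at most
\[
\prod_{\deg P\leq n}\big(1+O(|P|^{-1})\big)\leq\exp\bigg(O\Big(\sum_{k\leq n}\frac1k\Big)\bigg)\ll n^{O(1)}.\qedhere
\]
\end{proof}

\section{Further Preliminary Results}

We need two mean value estimates for the sums $Y_j$. The first is weak, but holds for every $j<n$. It is the reason for working with reduced fractions.

\begin{lemma}\label{lem:tail}
For $0\leq j<n$ we have $\|Y_j\|\ll n\ell$.
\end{lemma}

\begin{proof}
Write $Y_j=\sum_{i=0}^jY_{j,i}$, where $Y_{j,i}$ consists of the terms with $\deg A=i$. Suppose that two pairs $(A,B)$ and $(C,D)$ occurring in $Y_{j,i}$ satisfy $AD\equiv BC\bmod R$. Both sides have degree $j<n$, so $AD=BC$. As the pairs are coprime and monic, they are equal. So \eqref{eq:orth} with $F=R$ gives
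\[
\sum_{\chi\bmod R}|Y_{j,i}(\chi)|^2\leq\phi(R)\,q^{-j}\,\#(\M_i\times\M_{j-i})=\phi(R).
\]
By Lemma \ref{lem:primes}, $\|Y_{j,i}\|^2\leq\phi(R)/\phi^*(R)\ll\ell^2$. Now apply the triangle inequality.
\end{proof}

The second says that the $Y_j$ are almost orthogonal if $j$ stays slightly below $n$. From here on we take
\[
z:=n-3\ell^2 .
\]

\begin{proposition}\label{prop:mean}
Suppose that $z\geq4n/5$, and let $S:=\sum_{j=0}^z\alpha_jY_j$ with constants $\alpha_j\in[-1,1]$. Then
\[
\|S\|^2=\kappa\sum_{j=0}^zj\,\alpha_j^2+O(n\ell^3).
\]
In particular, $\|S\|\ll n$.
\end{proposition}

\begin{proof}
We first average over the characters whose conductor divides a given $F\mid R$, and then isolate the primitive ones.

\step{1} We have
\[
|S(\chi)|^2=\sum_{\substack{(A,B)=(C,D)=1\\ \deg AB,\ \deg CD\leq z}}
\alpha_{\deg AB}\,\alpha_{\deg CD}\,\frac{\chi(AD)\conj\chi(BC)}{|ABCD|^{1/2}}.
\]
Sum this using \eqref{eq:orth}. The terms with $AD=BC$ are those with $(A,B)$ equal to $(C,D)$ as pairs. A given $N$ has $2^{\omega(N)}$ factorisations $AB$ with $A$ and $B$ coprime, so these terms give $\phi(F)\Delta$, where, by Lemma \ref{lem:linear},
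\begin{equation}\label{eq:diag}
\Delta:=\sum_{j=0}^z\alpha_j^2\,\nu(j)=\kappa\sum_{j=0}^zj\,\alpha_j^2+O(n\ell^3)\ll n^2.
\end{equation}
In the other terms put $M=AD$ and $N=BC$. Each pair $(M,N)$ arises at most $d(M)d(N)$ times, so Proposition \ref{prop:off} gives
\begin{equation}\label{eq:levelF}
\sum_{\substack{\chi\bmod R\\ \cond(\chi)\mid F}}|S(\chi)|^2=\phi(F)\Delta+O(n^\gamma q^z).
\end{equation}

\step{2} For $r\in\{2\ell,2\ell+1\}$ let
\[
\beta_r(\chi):=\sum_{\substack{E\mid R/\cond(\chi)\\ \omega(E)\leq r}}\mu(E),
\qquad W_r:=\sum_{\chi\bmod R}\beta_r(\chi)\,|S(\chi)|^2 .
\]
If $\chi$ is primitive, then $\beta_r(\chi)=1$. If not, then $k:=\omega(R/\cond(\chi))\geq1$ and
\[
\beta_r(\chi)=\sum_{i=0}^r(-1)^i\binom ki=(-1)^r\binom{k-1}r .
\]
It follows that
\begin{equation}\label{eq:sandwich}
W_{2\ell+1}\leq\phi^*(R)\,\|S\|^2\leq W_{2\ell}.
\end{equation}

At most $(n+1)^r\leq2^{\ell r}$ square-free divisors $E$ of $R$ have $\omega(E)\leq r$. So \eqref{eq:levelF}, with $F=R/E$, gives
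\[
W_r=\Delta\sum_{\substack{E\mid R\\ \omega(E)\leq r}}\mu(E)\phi(R/E)+O\big(2^{\ell r}n^\gamma q^z\big).
\]
The error is $\ll2^{\ell(2\ell+1)+\gamma\ell-3\ell^2}|R|\ll|R|$. By \eqref{eq:phistar}, the sum over $E$ differs from $\phi^*(R)$ by at most
\[
\sum_{E\mid R}\mu(E)^2\,2^{\omega(E)-r}\frac{|R|}{|E|}
=\frac{|R|}{2^r}\prod_{P\mid R}\Big(1+\frac2{|P|}\Big)\leq\frac{|R|}{n^2\rho^2}.
\]
Using $\Delta\ll n^2$ and Lemma \ref{lem:primes}, we obtain
\[
W_r=\phi^*(R)\Delta+O(|R|\ell^2)=\phi^*(R)\big(\Delta+O(\ell^4)\big)
\]
for both values of $r$. The proposition now follows from \eqref{eq:sandwich} and \eqref{eq:diag}.
\end{proof}

\section{The Fourth Moment}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:formula} and Lemma \ref{lem:linear}, every primitive $\chi$ satisfies
\begin{equation}\label{eq:expansion}
\big|L(\tfrac12,\chi)\big|^2=\sum_{j=0}^{n-1}\big(\rho\,(n-j)+e_{\delta,j}\big)Y_j(\chi),
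\end{equation}
where the real numbers $e_{\delta,j}\ll\ell^2$ depend on $\chi$ only through $\delta\in\{0,1\}$. If $z<4n/5$, then $n$ is bounded by an absolute constant. So is the left side of \eqref{eq:goal}, by \eqref{eq:expansion} and Lemma \ref{lem:tail}, and \eqref{eq:goal} holds trivially.

Suppose then that $z\geq4n/5$. We split \eqref{eq:expansion} as $a(\chi)+b(\chi)+c(\chi)$, where
\[
a:=\rho\sum_{j=0}^z(n-j)Y_j,\qquad b:=\sum_{j=0}^ze_{\delta,j}Y_j,
\]
and $c$ consists of the terms with $z<j<n$.

\step{1} Proposition \ref{prop:mean}, with $\alpha_j=(n-j)/n$, gives
\[
\|a\|^2=\rho^2\kappa\sum_{j=0}^zj(n-j)^2+O(n^3\ell^3)=\tfrac1{12}\rho^2\kappa\,n^4+O(n^3\ell^3).
\]
Here we used that $\sum_{j=0}^nj(n-j)^2=(n^4-n^2)/12$, and that the terms with $j>z$ add up to $O(n\ell^6)$. In particular, $\|a\|\ll n^2$.

\step{2} Let $b_0$ and $b_1$ be the sums obtained from $b$ by fixing $\delta=0$ and $\delta=1$ for all characters. Then $|b|\leq|b_0|+|b_1|$, and Proposition \ref{prop:mean} gives $\|b\|\ll n\ell^2$.

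\step{3} The sum $c$ has fewer than $3\ell^2$ terms, and each coefficient is $O(\ell^2)$. By Lemma \ref{lem:tail}, $\|c\|\ll n\ell^5$.

\step{4} By the triangle inequality, $\|a+b+c\|=\|a\|+O(n\ell^5)$. Squaring this and using Step 1, we get \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Lemma \ref{lem:primes}, $\rho^2\kappa\geq\rho^4/2\gg\ell^{-4}$. The relative error in \eqref{eq:goal} is therefore $O(\ell^9/n)$. Finally, $\ell^9/n\ll n^{-1/2}\leq\sqrt{\omega(R)/n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. C. Andrade and M. Yiasemides, \emph{The fourth power mean of Dirichlet $L$-functions in $\mathbb{F}_q[T]$}, arXiv:1901.06295 (January 2019).

\bibitem{AY2} J. C. Andrade and M. Yiasemides, \emph{The fourth moment of derivatives of Dirichlet $L$-functions in function fields}, Math. Z. (2021), doi:10.1007/s00209-020-02673-8; arXiv:1904.04582.

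\bibitem{vdC} J. G. van der Corput, \emph{Une in\'egalit\'e relative au nombre des diviseurs}, Nederl. Akad. Wetensch. Proc. \textbf{42} (1939), 547--553.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, American Mathematical Society, Providence, 2010.

\bibitem{HB} D. R. Heath-Brown, \emph{The fourth power mean of Dirichlet's $L$-functions}, Analysis \textbf{1} (1981), 25--32.

\bibitem{La} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.

\bibitem{Ro} M. Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, New York, 2002.

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{So} K. Soundararajan, \emph{The fourth moment of Dirichlet $L$-functions}, in: Analytic Number Theory, Clay Math. Proc. \textbf{7} (2007), 239--246; arXiv:math/0507150.

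\bibitem{Ta} N. Tamam, \emph{The fourth moment of Dirichlet $L$-functions for the rational function field}, Int. J. Number Theory \textbf{10} (2014), 183--218; arXiv:1207.4969.

\bibitem{Wu} X. Wu, \emph{The fourth moment of Dirichlet $L$-functions at the central value}, arXiv:2008.13407.

\bibitem{Yo} M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. (2) \textbf{173} (2011), 1--50.

\end{thebibliography}

\end{document}
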